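\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Htop}{H_{\mathrm{top}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
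\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Littlewood--Richardson rule for Weyl groups and Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 05E10, 17B08, 20F55}
\keywords{Weyl groups; Hecke algebras; calibrated representations; skew shapes; Littlewood--Richardson rule; pictures; Springer correspondence}

\begin{abstract}
Young's seminormal formulas attach a representation of a Weyl group, and of its Hecke algebra, to every skew shape of a root system. These are the restrictions of the calibrated modules of the affine Hecke algebra with integral central character. We decompose them, in all types, by a rule without cancellation in which Steinberg's map plays the role of the jeu de taquin. We deduce a version of Zelevinsky's picture formula for all Weyl groups, and an irreducibility criterion. The proof realises each skew representation on the top homology of a subvariety of the Springer resolution. It also gives the Deligne--Langlands orbits of these modules, and characterises them by an equality between orbit dimensions.
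\end{abstract}

\maketitle

\section{Introduction}

\paragraph{\textbf{1.}}
A skew Young diagram defines a representation of the symmetric group, with a basis indexed by its standard tableaux. The Littlewood--Richardson rule decomposes this representation, and two forms of the rule concern us here.

In the first form, the multiplicity of the irreducible representation labelled by $\nu$ is the number of standard tableaux which rectify, under the jeu de taquin, to a fixed standard tableau of shape $\nu$. The second form is due to Zelevinsky \cite{Ze} (see also \cite{FG}). It says that the dimension of the space of homomorphisms between two skew representations is a number of \emph{pictures}. A picture is a permutation $w$ which is the reading word of a standard tableau of the first diagram, and whose inverse is the reading word of a standard tableau of the second.

\medskip
\paragraph{\textbf{2.}}
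Skew representations are restrictions of calibrated modules of the affine Hecke algebra \cite{Ch}, and in this form they make sense for every root system. Ram \cite{Ra} and Kriloff--Ram \cite{KR} constructed and classified the calibrated modules. In types ADE, Poulain d'Andecy \cite{PdA} described them by tableaux made of moving boxes, and proposed their restrictions to the finite Hecke algebra and to the Weyl group $W$ as the counterparts of skew representations. He proved that those of ``level 1'' are irreducible, observed that the converse fails, and asked which irreducible representations arise.

To our knowledge, no Littlewood--Richardson rule for these representations is known for a general root system. In this paper we prove both forms of the rule, in all types and by a uniform argument.

We encode a tableau by an integral coweight $\lambda$, which in type A is its sequence of contents. A \emph{skew shape} $F$ is then a finite set of coweights. It carries a representation $V_F$ of $W$ of dimension $|F|$, given by Young's formulas. The \emph{reading word} $w_\lambda$ is the longest element of $W$ sending the dominant conjugate of $\lambda$ to $\lambda$, and we put $W_F=\{w_\lambda\ |\ \lambda\in F\}$.

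\medskip
\paragraph{\textbf{3.}}
The picture formula (Theorem \ref{thm-pictures}) is a statement about the root system alone:
\begin{equation}\label{intro-1}
\dim\Hom_W(V_F,V_{F'})=\bigl|W_F\cap W_{F'}^{-1}\bigr|\ .
\end{equation}
It holds as soon as one of the two shapes contains a \emph{row tableau} (Definition \ref{def-row}). This condition is automatic in type A, and an example shows that it cannot be dropped in general. For a shape with a row tableau, (\ref{intro-1}) gives a necessary and sufficient condition for irreducibility.

\medskip
\paragraph{\textbf{4.}}
The other form of the rule (Theorem \ref{thm-LR}) applies to every skew shape. We label the irreducible representations of $W$ by the Springer correspondence, as $\sigma(\cO,\phi)$ with $\cO$ a nilpotent orbit and $\phi$ a representation of its component group. To a tableau $\lambda$ we attach the space
\[\fu(\lambda)=\bigoplus_{\alpha>0,\ \alpha(\lambda)>0}\fg_\alpha\ .\]
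A generic element of $\fu(\lambda)$ lies in a nilpotent orbit $\cO(\lambda)$ and in an orbital variety $\cV(\lambda)$ of that orbit. In type A, $\cV(\lambda)$ is the rectification of the tableau and $\cO(\lambda)$ is the shape of the rectification. We prove that, for each orbital variety $\cV$ of an orbit $\cO$,
\begin{equation}\label{intro-2}
\bigl|\{\lambda\in F\ |\ \cV(\lambda)=\cV\}\bigr|=\sum_\phi\ [V_F:\sigma(\cO,\phi)]\,\dim\phi^{A_\cV}\ ,
\end{equation}
where $A_\cV$ is a subgroup of the component group attached to $\cV$. When $\cO$ carries a single Springer representation, the left-hand side is its multiplicity. In all cases, we also express each individual number $[V_F:\sigma(\cO,\phi)]$ as a multiplicity in an explicit permutation representation.

\medskip
\paragraph{\textbf{5.}}
The proof rests on one variety. A coweight grades the Lie algebra, $\fg=\bigoplus_k\fg_k$. For $x\in\fg_1$, let $Y_x$ be the preimage of the affine space $x+\fg_{\geq2}$ in the Springer resolution. Its top homology is a representation of $W$ with a basis of irreducible components, and we list these components in two ways. Sorting them by Schubert cells produces tableaux. Sorting them by nilpotent orbits produces Springer representations.

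We then show that an isotypic part of this top homology embeds in each simple module with nilpotent parameter $x$, and that the embedding is onto exactly for the calibrated modules (Theorem \ref{thm-top}). As a by-product, the Deligne--Langlands orbit of a calibrated module can be read off from any one of its tableaux. Moreover, calibrated modules are the equality case of a bound on the orbit dimensions of a module and its Iwahori--Matsumoto dual (Corollary \ref{cor-unc}).

\medskip
\paragraph{\textbf{6.}}
Counting components in two ways is Steinberg's method for the Robinson--Schensted correspondence \cite{St1,St2}. Related geometry explains the jeu de taquin in type A \cite{vL} and the multiplicities in parabolic induction \cite{BM}. The fixed point varieties that we use are those of De Concini--Lusztig--Procesi \cite{DLP}, and we rely on the geometric classification of simple modules \cite{KL,Lu1,Lu2,Lu3}.

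For descent representations, (\ref{intro-1}) goes back to Solomon \cite{So}. Lusztig proved a formula of the same form for Kazhdan--Lusztig left cells \cite[12.15]{Lu0}, but a skew representation need not be a sum of left cell representations (Section \ref{sec-ex}). Alternating formulas and resolutions are known for ladder representations of general linear and classical groups \cite{BC,At,Ren}. The restriction to $W$ of any simple module can also be computed by inverting matrices of Kazhdan--Lusztig polynomials \cite{Ci}. These methods involve cancellation, and we do not use them.

\medskip
\paragraph{\textbf{7.}}
We work with equal parameters and integral weights. In the terminology of \cite{PdA}, these are the orbits with a single place, which is the setting of ordinary skew diagrams. Other central characters are not treated, apart from Remark \ref{rem-ind}.

Section \ref{sec-prel} states the known results that we use. The variety $Y_x$ is studied in Section \ref{sec-Y} and compared with simple modules in Section \ref{sec-top}. The two rules are proved in Section \ref{sec-LR}, and Section \ref{sec-ex} contains examples.

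\tableofcontents

\section{Preliminaries on skew shapes and Springer theory}\label{sec-prel}

Let $G$ be a complex semisimple group of adjoint type, $B$ a Borel subgroup and $T\subset B$ a maximal torus. We write $\fg$, $\fb=\ft\oplus\fn$ and $\ft$ for their Lie algebras. The roots of $\fn$ form the set $R^+$ of positive roots, and $N:=|R^+|$. The simple roots are $\alpha_1,\dots,\alpha_n$ and the simple reflections of $W$ are $r_1,\dots,r_n$. An element $\lambda\in\ft$ is \emph{integral} if $\alpha(\lambda)\in\Z$ for all roots $\alpha$. It is then a cocharacter of $T$.

Homology means Borel--Moore homology with complex coefficients. The set of irreducible components of a variety $X$ is denoted by $\Irr(X)$.

\subsection{Skew shapes}

The graded affine Hecke algebra $\bH$ is generated by $\C W$ and $S(\ft^*)$, with the relations
\begin{equation}\label{rel-H}
r_i\,\xi-r_i(\xi)\,r_i=\langle\xi,\alpha_i^\vee\rangle\ ,\qquad \xi\in\ft^*\ .
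\end{equation}
The \emph{weights} of a finite-dimensional module $L$ are the $\lambda\in\ft$ for which the generalised eigenspace $L_\lambda$ of $S(\ft^*)$ is non-zero. The weights of a simple module lie in one $W$-orbit, its central character. A module is \emph{calibrated} if $S(\ft^*)$ acts semisimply on it.

\begin{definition}
A \emph{skew shape} is the set $F$ of weights of a simple calibrated $\bH$-module with integral weights. Its elements are called \emph{tableaux}.
\end{definition}

These modules are described in \cite[\S4]{KR}, following \cite[\S3]{Ra}. We have $\alpha_i(\lambda)\neq0$ for all $i$ and all $\lambda\in F$. The set $F$ is a single class for the equivalence relation generated by
\begin{equation}\label{moves}
\lambda\sim r_i(\lambda)\qquad\text{if }|\alpha_i(\lambda)|\geq2\ .
\end{equation}
The module has a basis of weight vectors $v_\lambda$, $\lambda\in F$, such that
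\begin{equation}\label{young}
r_i\,v_\lambda=\frac{1}{\alpha_i(\lambda)}\,v_\lambda+\Bigl(1+\frac1{\alpha_i(\lambda)}\Bigr)v_{r_i(\lambda)}\ ,
\end{equation}
where the last term is omitted if $\alpha_i(\lambda)=\pm1$. We write $V_F$ for the resulting representation of $W$.

For any integral $\lambda$, we set
\[D(\lambda):=\bigl|\{\alpha\in R^+\ |\ \alpha(\lambda)\in\{0,1\}\}\bigr|\ .\]
The moves (\ref{moves}) preserve $D$, so \emph{$D$ is constant on each skew shape}.

\begin{remark}
The $q$-analogue of (\ref{young}) defines a calibrated module of the affine Hecke algebra \cite{Ra}. Its restriction to the finite Hecke algebra over $\C(q)$ specialises to $V_F$ at $q=1$. By Tits' deformation theorem the two have the same multiplicities, so our rules apply to the finite Hecke algebra as well. In types ADE, an admissible truncated orbit of \cite{PdA} with a single place gives a skew shape: the integer $\alpha_i(\lambda)$ is the difference of the classical contents of the boxes $i$ and $i-1$.\hfill$\triangle$
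\end{remark}

\subsection{Springer representations and orbital varieties}

Let $\cB$ be the variety of Borel subalgebras $\fb'$, with nilradicals $\fn'$, and let $\cN$ be the nilpotent cone. The Springer resolution is the projection
\[\pi\ :\ \widetilde\cN=\{(y,\fb')\ |\ y\in\fn'\}=G\times_B\fn\ \longrightarrow\ \cN\ .\]
In each nilpotent orbit $\cO$ we choose an element $e$. We put $\cB_e:=\pi^{-1}(e)$ and $A_\cO:=Z_G(e)/Z_G(e)^\circ$. The variety $\widetilde\cO:=G/Z_G(e)^\circ$ is a Galois cover of $\cO$ with group $A_\cO$. An \emph{orbital variety} of $\cO$ is the closure of an irreducible component of $\cO\cap\fn$. We use the following facts.

\smallskip\noindent
\textbf{(S1)} \cite{St1,Sp} The variety $\cB_e$ has pure dimension $N-\frac12\dim\cO$, and $\cO\cap\fn$ has pure dimension $\frac12\dim\cO$. The components of the preimage of $\cO\cap\fn$ in $\widetilde\cO$ are in $A_\cO$-equivariant bijection with $\Irr(\cB_e)$, through the components of $\{g\in G\ |\ \Ad(g)e\in\fn\}$. Thus an orbital variety $\cV$ corresponds to an $A_\cO$-orbit $\omega_\cV\subset\Irr(\cB_e)$. We let $A_\cV$ be the stabiliser of a point of $\omega_\cV$.

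\smallskip\noindent
\textbf{(S2)} \cite{St1,Jo} For $w\in W$, the closure $\cV(w)$ of $B\cdot(\fn\cap\Ad(w)\fn)$ is an orbital variety.

\smallskip\noindent
\textbf{(S3)} \cite{Spr,CG} The group $W$ acts on $H_*(\cB_e)$, commuting with $A_\cO$. We normalise the action so that it is trivial for $e$ regular. The non-zero spaces $\sigma(\cO,\phi):=\Hom_{A_\cO}(\phi,\Htop(\cB_e))$, with $\phi$ irreducible, form a complete list of the irreducible representations of $W$, without repetition.

\smallskip\noindent
\textbf{(S4)} \cite{Sh,BS} (see also \cite{Re}) An irreducible representation of $A_\cO$ which occurs in $H_*(\cB_e)$ occurs in $\Htop(\cB_e)$.

\smallskip
To an orbital variety $\cV$ of $\cO$ we attach the representation of $W$
\begin{equation}\label{cell}
[\cV]:=\bigl(\C[\omega_\cV]\otimes\Htop(\cB_e)\bigr)^{A_\cO}\ \cong\ \bigoplus_\phi\sigma(\cO,\phi)^{\oplus\dim\phi^{A_\cV}}\ .
\end{equation}

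Let $\lambda$ be integral, with dominant conjugate $s$, and let $w_\lambda$ be the longest element of $W$ with $w_\lambda(s)=\lambda$. Since $w_\lambda$ makes negative every positive root vanishing on $s$, we have $\fu(\lambda)=\fn\cap\Ad(w_\lambda)\fn$.

\begin{definition}
The \emph{rectification} of $\lambda$ is the orbital variety $\cV(\lambda):=\cV(w_\lambda)$, that is, the closure of $B\cdot\fu(\lambda)$. Its nilpotent orbit is denoted by $\cO(\lambda)$.
\end{definition}

\subsection{Standard modules}\label{subsec-std}

We fix a dominant integral $s\in\ft$ and let $\fg_k$ be the $k$-eigenspace of $\mathrm{ad}(s)$. Let $G_0$, $P$ and $U$ be the connected subgroups with Lie algebras $\fg_0$, $\fg_{\geq0}$ and $\fg_{\geq1}$. The group $G_0$ has finitely many orbits on $\fg_1$. For $x\in\fg_1$ we put
\[d(x):=\dim G_0\cdot x\ ,\qquad A(x):=Z_{G_0}(x)/Z_{G_0}(x)^\circ\ .\]

For $\lambda\in Ws$, let $\fb_\lambda:=\Ad(w_\lambda^{-1})\fb$, with nilradical $\fn_\lambda$. The $P$-orbits on $\cB$ are the $P\cdot\fb_\lambda$. The connected components of the fixed locus of $s$ are the $G_0\cdot\fb_\lambda$. We set
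\[X_\lambda(x):=\{\fb'\in G_0\cdot\fb_\lambda\ |\ x\in\fn'\}\ .\]

Let $z\in\C^\times$ act on $\widetilde\cN$ by $(y,\fb')\mapsto\bigl(z^{-1}\Ad(s(z))y,\ \Ad(s(z))\fb'\bigr)$. It acts on $\fg_k$ with weight $k-1$. Equivariant homology $H^{\C^\times}_*$ is a module over $\C[\hbar]$, where $\hbar$ lowers the degree by $2$. The next three facts are due to Lusztig \cite{Lu1,Lu2,Lu3}; see \cite{KL} and \cite[Ch.~8]{CG} for the affine Hecke algebra.

\smallskip\noindent
\textbf{(L1)} Let $\Sigma\subset\cN$ be locally closed and $\C^\times$-stable. The group $W$ acts on $H_*^{\C^\times}(\pi^{-1}\Sigma)$, preserving the degree and lifting the Springer action on $H_*(\pi^{-1}\Sigma)$. The algebra $S(\ft^*)$ acts by equivariant Chern classes of line bundles on $\cB$. Together they make
\[M(\Sigma):=H_*^{\C^\times}(\pi^{-1}\Sigma)/(\hbar-1)\]
an $\bH$-module. These actions come from endomorphisms of the Springer sheaf. They therefore commute with the stabiliser of $\Sigma$ in $G_0$, with push-forward from closed subsets of $\Sigma$, and with restriction to open subsets of $\Sigma$.

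\smallskip\noindent
\textbf{(L2)} Push-forward from the $\C^\times$-fixed locus is an isomorphism after inverting $\hbar$. Hence, for $x\in\fg_1$,
\[M(x):=M(\{x\})=\bigoplus_{\lambda\in Ws}H_*(X_\lambda(x))\ .\]
This is the decomposition into generalised weight spaces. On the $\lambda$-summand, a character $\xi$ of $T$ acts as $\xi(\lambda)$ plus, up to sign, the first Chern class of the corresponding line bundle.

\smallskip\noindent
\textbf{(L3)} For an irreducible representation $\rho$ of $A(x)$, let $M(x,\rho):=\Hom_{A(x)}(\rho,M(x))$. If this module is non-zero, it has a unique simple quotient $L(x,\rho)$. Every simple module with central character $Ws$ arises in this way, from a unique $G_0$-class of pairs $(x,\rho)$, called its \emph{parameter}. The composition factors of the kernel of $M(x,\rho)\to L(x,\rho)$ are of the form $L(x',\rho')$, with $x$ in the boundary of $G_0\cdot x'$.

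\section{The variety $Y_x$}\label{sec-Y}

We keep the notation of Section \ref{subsec-std} and fix $x\in\fg_1$. We put
\[S_x:=x+\fg_{\geq2}\ ,\qquad Y_x:=\pi^{-1}(S_x)\ ,\qquad m:=N-d(x)\ .\]
These varieties are stable under $\C^\times$ and under $Z_{G_0}(x)$. We will see that $\dim Y_x=m$. The closed irreducible subvarieties of $Y_x$ of dimension $m$ are called its \emph{top components}.

\subsection{Decomposition by weights}

For $\lambda\in Ws$, let $Y_\lambda$ be the set of $(y,\fb')\in Y_x$ with $\fb'\in P\cdot\fb_\lambda$. We also set
\[\Omega(x):=\{\lambda\in Ws\ |\ \text{a generic element of $\fn_\lambda\cap\fg_1$ lies in $G_0\cdot x$}\}\ .\]

\begin{lemma}\label{lem-weights}
\begin{enumerate}
\item[(i)] We have $\dim X_\lambda(x)\leq D(\lambda)-d(x)$, with equality if and only if $\lambda\in\Omega(x)$. In that case $X_\lambda(x)$ is smooth, projective and equidimensional, and $A(x)$ permutes its components transitively.
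\item[(ii)] The variety $Y_\lambda$ is an affine bundle of rank $N-D(\lambda)$ over $X_\lambda(x)$. Hence $\dim Y_x\leq m$, and the top components of $Y_x$ are in $A(x)$-equivariant bijection with $\bigsqcup_{\lambda\in\Omega(x)}\Irr(X_\lambda(x))$.
\item[(iii)] If $Y'$ is a top component attached to $\lambda$, then $G\cdot Y'$ is dense in $G\times_B\cV(\lambda)$.
\end{enumerate}
By convention, the empty set has dimension $-\infty$.
\end{lemma}

\begin{proof}
Consider the varieties
\begin{align*}
Z_\lambda&:=\{(y,\fb')\ |\ \fb'\in P\cdot\fb_\lambda,\ y\in\fn'\cap\fg_{\geq1}\}\ ,\\
Z^0_\lambda&:=\{(y,\fb')\ |\ \fb'\in G_0\cdot\fb_\lambda,\ y\in\fn'\cap\fg_1\}\ .
\end{align*}
They are vector bundles over homogeneous spaces, so they are smooth and irreducible. The base and the fibre of $Z_\lambda$ have as dimensions the numbers of positive roots with $\alpha(\lambda)\leq0$ and with $\alpha(\lambda)>0$. Thus $\dim Z_\lambda=N$. For $Z_\lambda^0$ the conditions are $\alpha(\lambda)=0$ and $\alpha(\lambda)=1$, so $\dim Z_\lambda^0=D(\lambda)$.

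(i) The fibre over $x$ of the projective map $Z_\lambda^0\to\fg_1$ is $X_\lambda(x)$. The preimage of $G_0\cdot x$ is therefore $G_0\times_{Z_{G_0}(x)}X_\lambda(x)$, of dimension $d(x)+\dim X_\lambda(x)$. It is dense in $Z_\lambda^0$ exactly when $\lambda\in\Omega(x)$. It is then open, hence smooth and irreducible, and the assertions follow.

(ii) The fixed locus of $\C^\times$ on $Z_\lambda$ is $Z_\lambda^0$, and every point of $Z_\lambda$ has a limit in $Z_\lambda^0$ as $z\to0$. By the theorem of Bia{\l}ynicki-Birula, the limit map is an affine bundle, of rank $N-D(\lambda)$. It replaces $y$ by its component in $\fg_1$, so $Y_\lambda$ is the preimage of $X_\lambda(x)$. The last statement now follows from (i).

(iii) By the transitivity in (i), $G_0\cdot(Y'\cap Y_\lambda)$ is the preimage in $Z_\lambda$ of a dense open subset of $Z_\lambda^0$. So it is dense in $Z_\lambda$. Since $\Ad(w_\lambda)(\fn_\lambda\cap\fg_{\geq1})=\fu(\lambda)$, we have $G\cdot Z_\lambda=G\times_B(B\cdot\fu(\lambda))$.
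\end{proof}

\subsection{Decomposition by nilpotent orbits}

\begin{definition}\label{def-Lambda}
For a nilpotent orbit $\cO$, let $\widetilde S_{x,\cO}$ be the preimage of $S_x\cap\cO$ in $\widetilde\cO$. The \emph{Littlewood--Richardson set} $\Lambda(x,\cO)$ is the set of irreducible components of $\widetilde S_{x,\cO}$ of dimension $\frac12\dim\cO-d(x)$.
\end{definition}

This finite set carries commuting actions of $A(x)$ and $A_\cO$.

\begin{lemma}\label{lem-orbits}
\begin{enumerate}
\item[(i)] The top components of $Y_x$ are in $A(x)$-equivariant bijection with
\[\bigsqcup_\cO\ \bigl(\Lambda(x,\cO)\times\Irr(\cB_e)\bigr)/A_\cO\ .\]
If the component given by a pair $(\ell,K)$ is attached to $\lambda$ in Lemma \ref{lem-weights}, then $\cO=\cO(\lambda)$ and $K\in\omega_{\cV(\lambda)}$.
\item[(ii)] For every closed $G$-stable subset $\cC\subset\cN$, the top components lying over $\cC$ span a $W\times A(x)$-submodule of $H_{2m}(Y_x)$. This submodule is isomorphic to
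\[\bigoplus_{\cO\subset\cC}\bigl(\C[\Lambda(x,\cO)]\otimes\Htop(\cB_e)\bigr)^{A_\cO}\ ,\]
where $A(x)$ acts on the first factor and $W$ on the second.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Over $S_x\cap\cO$, the map $\pi$ is a fibre bundle with fibre $\cB_e$. By (S1) and the bound $\dim Y_x\leq m$, we get $\dim(S_x\cap\cO)\leq\frac12\dim\cO-d(x)$. After pulling back to $\widetilde S_{x,\cO}$, the structure group becomes the connected group $Z_G(e)^\circ$. The $m$-dimensional components of the pull-back are therefore indexed by $\Lambda(x,\cO)\times\Irr(\cB_e)$. Taking the quotient by $A_\cO$ gives the bijection.

Let $Y'$ be the top component given by $(\ell,K)$, and let $\cV$ be the orbital variety with $K\in\omega_\cV$. The general fibres of $\pi$ on $Y'$ are unions of $G$-translates of $K$. So $G\cdot Y'$ is dense in $G\times_B\cV$, and $\cV=\cV(\lambda)$ by Lemma \ref{lem-weights}(iii).

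(ii) The span in question is the image of $H_{2m}(\pi^{-1}(S_x\cap\cC))$, which is a submodule by (L1). Let $\cO$ be an open orbit in $\cC$. All the varieties involved have dimension at most $m$, so we have an exact sequence of $W\times A(x)$-modules
\[0\to H_{2m}\bigl(\pi^{-1}(S_x\cap(\cC\setminus\cO))\bigr)\to H_{2m}\bigl(\pi^{-1}(S_x\cap\cC)\bigr)\to H_{2m}\bigl(\pi^{-1}(S_x\cap\cO)\bigr)\to0\ .\]
The last term is the homology of $S_x\cap\cO$, in degree $\dim\cO-2d(x)$, with coefficients in the local system with fibre $\Htop(\cB_e)$. The group $W$ acts through this local system, which becomes trivial on $\widetilde\cO$. So the last term is $\bigl(\C[\Lambda(x,\cO)]\otimes\Htop(\cB_e)\bigr)^{A_\cO}$. We conclude by induction on $\cC$, since $W\times A(x)$ is finite.
\end{proof}

The orbit of $x$ itself always contributes. In particular, $\dim Y_x=m$.

\begin{lemma}\label{lem-lowest}
The $W\times A(x)$-module $\Htop(\cB_x)$ embeds in $H_{2m}(Y_x)$.
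\end{lemma}

\begin{proof}
Take $\cO=G\cdot x$ and $e=x$. Let $\kappa$ be the Killing form. The form $\kappa(x,[a,b])$ is non-degenerate on the quotient of $\fg$ by the centraliser of $x$, and it pairs $\fg_k$ with $\fg_{-1-k}$. Hence $\dim[\fg_k,x]=\dim[\fg_{-1-k},x]$, and
\[\tfrac12\dim\cO=\sum_{k\geq0}\dim[\fg_k,x]=d(x)+\dim U\cdot x\ .\]
So $U\cdot x$ is a subvariety of $S_x\cap\cO$ of dimension $\frac12\dim\cO-d(x)$. It is stable under $Z_{G_0}(x)$.

The stabiliser of $x$ in the unipotent group $U$ is connected. The preimage of $U\cdot x$ in $\widetilde\cO$ is therefore a disjoint union of copies of $U\cdot x$, indexed by $A_\cO$. They give a subset of $\Lambda(x,\cO)$ isomorphic to $A_\cO$, on which $A(x)$ acts through the natural map $A(x)\to A_\cO$. In Lemma \ref{lem-orbits}(ii), this subset contributes $\bigl(\C[A_\cO]\otimes\Htop(\cB_x)\bigr)^{A_\cO}=\Htop(\cB_x)$.
\end{proof}

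\section{Top homology and calibrated modules}\label{sec-top}

\subsection{The embedding}

Let $L=L(x,\rho)$ be a simple module with central character $Ws$. We define a representation of $W$ by
\[E(x,\rho):=\Hom_{A(x)}\bigl(\rho,H_{2m}(Y_x)\bigr)\ .\]
By Lemma \ref{lem-weights}(ii), we have a decomposition of vector spaces
\begin{equation}\label{dec-E}
E(x,\rho)=\bigoplus_{\lambda\in\Omega(x)}E_\lambda\ ,\qquad E_\lambda\cong\Hom_{A(x)}\bigl(\rho,\Htop(X_\lambda(x))\bigr)\ .
\end{equation}

\begin{lemma}\label{lem-same}
For $\lambda\in\Omega(x)$, the map $M(x,\rho)\to L$ is bijective on generalised $\lambda$-weight spaces. Thus $L_\lambda=\Hom_{A(x)}(\rho,H_*(X_\lambda(x)))$.
\end{lemma}

\begin{proof}
Otherwise, by (L3), $\lambda$ is a weight of some $L(x',\rho')$ with $x$ in the boundary of $G_0\cdot x'$. Then $X_\lambda(x')\neq\emptyset$, so $x'\in G_0\cdot(\fn_\lambda\cap\fg_1)$. This set lies in the closure of $G_0\cdot x$, which contradicts $d(x')>d(x)$.
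\end{proof}

\begin{proposition}\label{prop-embed}
The representation $E(x,\rho)$ is non-zero and embeds in the restriction of $L$ to $W$.
\end{proposition}

\begin{proof}
\textbf{1.} We first show that $E(x,\rho)\neq0$. As $M(x,\rho)\neq0$, the representation $\rho$ occurs in $H_*^{\C^\times}(\cB_x)$. By the graded Nakayama lemma, it occurs in $H_*^{\C^\times}(\cB_x)/\hbar$. This quotient embeds in $H_*(\cB_x)$, by the Gysin sequence. So $\rho$ occurs in the restriction to $A(x)$ of an irreducible constituent $\phi$ of $H_*(\cB_x)$, for the component group of $Z_G(x)$. By (S4), $\phi$ occurs in $\Htop(\cB_x)$. We conclude with Lemma \ref{lem-lowest}.

\textbf{2.} We construct the map. The only $\C^\times$-fixed point of $S_x$ is $x$. By (L1) and (L2), push-forward is therefore an isomorphism $M(x)\to M(S_x)$ of $\bH$-modules, commuting with $A(x)$. Since $\dim Y_x=m$, we have $H^{\C^\times}_{2m}(Y_x)=H_{2m}(Y_x)$. This gives a $W\times A(x)$-equivariant map
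\[\iota\ :\ H_{2m}(Y_x)=H^{\C^\times}_{2m}(Y_x)\longrightarrow M(S_x)\cong M(x)\ ,\]
and hence $W$-equivariant maps $E(x,\rho)\to M(x,\rho)\to L$.

\textbf{3.} We show that their composite is injective. Choose a total order on $Ws$ such that each $Y_{\leq\lambda}:=\bigcup_{\mu\leq\lambda}Y_\mu$ is closed in $Y_x$. Let $c\in H_{2m}(Y_x)$ be non-zero. Let $\lambda$ be the largest weight such that $c$ involves a top component attached to $\lambda$. Then $c$ is pushed forward from $Y_{\leq\lambda}$. Its restriction to the open subset $Y_\lambda$ of $Y_{\leq\lambda}$ is a non-zero combination $\sum_ja_j[Y^j]$ of the connected components of $Y_\lambda$.

Each $Y^j$ is smooth, and its fixed locus is a component $X^j$ of $X_\lambda(x)$. Let $\mathrm{eu}_j$ be the equivariant Euler class of the normal bundle of $X^j$ in $Y^j$. It is invertible at $\hbar=1$. By the localisation formula, the component of $\iota(c)$ in $H_*(X_\lambda(x))$ is $\sum_ja_j\,\mathrm{eu}_j^{-1}\cap[X^j]$, which is non-zero.

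Apply this to the values of a non-zero $f\in E(x,\rho)$, and let $\lambda$ be the largest weight at which $f$ has a non-zero component in (\ref{dec-E}). We find that $\iota\circ f$ has a non-zero component in $M(x,\rho)_\lambda$. Since $\lambda\in\Omega(x)$, Lemma \ref{lem-same} shows that the image of $f$ in $L$ is non-zero.
\end{proof}

\subsection{Characterisation of calibrated modules}

\begin{theorem}\label{thm-top}
For $L=L(x,\rho)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $L$ is calibrated;
\item[(b)] $D(\lambda)=d(x)$ for every weight $\lambda$ of $L$;
\item[(c)] the embedding $E(x,\rho)\to L$ is onto.
\end{enumerate}
Assume that they hold, and let $F$ be the set of weights of $L$. Then $V_F\cong E(x,\rho)$ and $F\subset\Omega(x)$. For $\lambda\in\Omega(x)$, the space $E_\lambda$ has dimension $1$ if $\lambda\in F$, and is zero otherwise. For $\lambda\in F$, the set $X_\lambda(x)$ is finite.
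\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). By Proposition \ref{prop-embed}, there is $\lambda\in\Omega(x)$ with $E_\lambda\neq0$. It is a weight of $L$, by Lemma \ref{lem-same}. Let $k:=\dim X_\lambda(x)=D(\lambda)-d(x)$, and let $\xi$ be a character whose line bundle is ample on $\cB$. By (L2), the operator $(\xi-\xi(\lambda))^k$ maps $H_{2k}(X_\lambda(x))$ isomorphically onto $H_0(X_\lambda(x))$, and it commutes with $A(x)$. It is therefore non-zero on $L_\lambda$. As $L$ is calibrated, this forces $k=0$. Since $D$ is constant on skew shapes, (b) follows.

(b)$\Rightarrow$(c). Let $\lambda$ be a weight of $L$, so that $X_\lambda(x)\neq\emptyset$. By Lemma \ref{lem-weights}(i), $X_\lambda(x)$ is finite and $\lambda\in\Omega(x)$. Lemma \ref{lem-same} then gives $\dim L_\lambda=\dim E_\lambda$. Hence $\dim L\leq\dim E(x,\rho)$.

(c)$\Rightarrow$(a). By Lemma \ref{lem-same}, $\dim E_\lambda\leq\dim L_\lambda$ for $\lambda\in\Omega(x)$. If (c) holds, these are equalities and $L$ has no other weights. Each $L_\lambda$ is then concentrated in one homological degree, so the Chern classes act on it by zero.

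The remaining assertions were obtained along the way, since the weight spaces of a simple calibrated module have dimension $1$.
\end{proof}

In particular, the orbit $G_0\cdot x$ of a skew shape $F$ is read off from any tableau $\lambda\in F$. It is the orbit of a generic element of $\fn_\lambda\cap\fg_1$, and its dimension is $D(\lambda)$.

We write $d(L):=d(x)$. The Iwahori--Matsumoto dual $\widehat L$ is the twist of $L$ by the automorphism $r_i\mapsto-r_i$, $\xi\mapsto-\xi$ of $\bH$.

\begin{corollary}\label{cor-unc}
For every simple module $L$ with integral central character $Ws$, we have
\[d(L)+d(\widehat L)\ \leq\ \dim\fg_0+\dim\fg_1-n\ ,\]
with equality if and only if $L$ is calibrated.
\end{corollary}

\begin{proof}
Let $\lambda$ be a weight of $L$. Then $-\lambda$ is a weight of $\widehat L$, and Lemma \ref{lem-weights}(i) gives $d(L)\leq D(\lambda)$ and $d(\widehat L)\leq D(-\lambda)$. Counting roots, we find $D(\lambda)+D(-\lambda)=\dim\fg_0-n+\dim\fg_1$. So equality holds if and only if both $L$ and $\widehat L$ satisfy condition (b). Finally, $\widehat L$ is calibrated if and only if $L$ is.
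\end{proof}

\section{The Littlewood--Richardson rule}\label{sec-LR}

\subsection{Rectification}

\begin{theorem}\label{thm-LR}
Let $F$ be a skew shape, with parameter $(x,\rho)$.
\begin{enumerate}
\item[(i)] For every irreducible representation $\sigma(\cO,\phi)$ of $W$,
\[[V_F:\sigma(\cO,\phi)]=\dim\Hom_{A(x)\times A_\cO}\bigl(\rho\otimes\phi^*,\ \C[\Lambda(x,\cO)]\bigr)\ .\]
\item[(ii)] For every orbital variety $\cV$,
\[\dim\Hom_W([\cV],V_F)=\bigl|\{\lambda\in F\ |\ \cV(\lambda)=\cV\}\bigr|\ .\]
\item[(iii)] There is a basis $(b_\lambda)_{\lambda\in F}$ of $V_F$ with the following property. For every closed $G$-stable $\cC\subset\cN$, the $b_\lambda$ with $\cO(\lambda)\subset\cC$ span the sum of the isotypic components of types $\sigma(\cO,\phi)$ with $\cO\subset\cC$. In particular, for every $\cO$,
\[\sum_\phi\ [V_F:\sigma(\cO,\phi)]\,\dim\sigma(\cO,\phi)=\bigl|\{\lambda\in F\ |\ \cO(\lambda)=\cO\}\bigr|\ .\]
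\end{enumerate}
\end{theorem}

\begin{proof}
We identify $V_F$ with $E(x,\rho)$, by Theorem \ref{thm-top}. Statement (i) follows from Lemma \ref{lem-orbits}(ii) and the decomposition $\Htop(\cB_e)=\bigoplus_\phi\phi\otimes\sigma(\cO,\phi)$. For (iii), we let $b_\lambda$ span the line $E_\lambda$ and apply both parts of Lemma \ref{lem-orbits}.

For (ii), let $\cO$ be the orbit of $\cV$. Let $I$ be the set of top components of $Y_x$ attached to the weights $\lambda\in\Omega(x)$ with $\cV(\lambda)=\cV$. We compute the multiplicity of $\rho$ in $\C[I]$ in two ways.

By (\ref{dec-E}) and Theorem \ref{thm-top}, it is the number of $\lambda\in F$ with $\cV(\lambda)=\cV$. On the other hand, Lemma \ref{lem-orbits}(i) gives $I=(\Lambda(x,\cO)\times\omega_\cV)/A_\cO$. So the multiplicity is also
\[\sum_\phi\ \bigl[\C[\Lambda(x,\cO)]:\rho\otimes\phi^*\bigr]\,\bigl[\C[\omega_\cV]:\phi\bigr]=\sum_\phi\ [V_F:\sigma(\cO,\phi)]\,\dim\phi^{A_\cV}\ .\]
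By (\ref{cell}), the right-hand side is $\dim\Hom_W([\cV],V_F)$.
\end{proof}

Statement (ii) is Formula (\ref{intro-2}). Its right-hand side involves only Steinberg's map $w\mapsto\cV(w)$, for which tableau algorithms are available in the classical types \cite{St2,Mc}. We do not claim that these counts always separate the different $\phi$ attached to one orbit; statement (i) does so.

\begin{remark}\label{rem-ind}
The theorem covers parabolic induction. Let $F_J$ be a skew shape for a standard parabolic subsystem $R_J$, realised by integral elements in one $W_J$-orbit. Choose an integral $\nu$, orthogonal to $R_J$, such that $|\alpha(\lambda+\nu)|\geq2$ for all $\lambda\in F_J$ and $\alpha\notin R_J$. The induced $\bH$-module has the weights $w(\lambda+\nu)$, where $w$ runs over the shortest coset representatives. They are distinct and connected by the moves (\ref{moves}). So they form a skew shape $F$, and $V_F=\mathrm{Ind}_{W_J}^WV_{F_J}$.\hfill$\triangle$
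\end{remark}

\subsection{Pictures}

For $J\subset\{1,\dots,n\}$, let $h_J$ be the sum of the positive coroots of $R_J$. Thus $\alpha_j(h_J)=2$ for $j\in J$.

\begin{definition}\label{def-row}
A tableau $\lambda$ is a \emph{row tableau} of type $J$ if $\nu:=\lambda-\frac12h_J$ satisfies $\alpha_j(\nu)=0$ for $j\in J$ and $\alpha_i(\nu)<0$ for $i\notin J$.
\end{definition}

In type A, the tableau filled row by row from the top is a row tableau. Indeed, the mean contents of the rows of a skew diagram decrease strictly.

\begin{proposition}\label{prop-row}
A skew shape $F$ with parameter $(x,\rho)$ contains a row tableau if and only if $\rho$ is trivial. If it contains one of type $J$, then $A(x)=1$ and $x$ is conjugate to a regular nilpotent element of the Levi subalgebra of type $J$.
\end{proposition}

\begin{proof}
We begin with a remark valid for any $y\in\fg_1$. Choose an $\mathfrak{sl}_2$-triple $(y,h,f)$ with $h\in\fg_0$ and $f\in\fg_{-1}$. Then $\nu:=s-\frac12h$ commutes with the triple. Let $\fm$ be the centraliser of $\nu$, and let $\fq\supset\fm$ be the sum of the eigenspaces of $\mathrm{ad}(\nu)$ with eigenvalue at most $0$. The eigenvalues of $\mathrm{ad}(h)$ on $\fq\cap\fg_0$ are non-negative. By the representation theory of $\mathfrak{sl}_2$,
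\begin{equation}\label{dense}
[\fq\cap\fg_0,\,y]=\fq\cap\fg_1\ .
\end{equation}
So a generic element of $\fq\cap\fg_1$ lies in $G_0\cdot y$.

Let $\lambda\in F$ be a row tableau of type $J$. Let $y$ be the image under $\Ad(w_\lambda^{-1})$ of a sum of non-zero root vectors for the $\alpha_j$, $j\in J$, and take $h=w_\lambda^{-1}(h_J)$. Then $\fq\supset\fb_\lambda$, the element $y$ is regular in $\fm$, and $\fq\cap\fg_1=\fn_\lambda\cap\fg_1$. By (\ref{dense}) and Theorem \ref{thm-top}, we may take $x=y$. The group $Z_{G_0}(x)$ is an extension of the centraliser of $(x,h,\nu)$ by a unipotent group. This centraliser is the centre of the Levi subgroup with Lie algebra $\fm$, which is connected because $G$ is adjoint. Hence $A(x)=1$.

Conversely, assume that $\rho$ is trivial, and take $y=x$. After conjugating by $G_0$, we may assume that $h\in\ft$. Choose a Borel subalgebra $\fb'$ with $\ft\subset\fb'\subset\fq$ which contains $\fm\cap\fg_{\geq1}$. Let $\lambda$ be such that $\fb'\in G_0\cdot\fb_\lambda$. Then $\fn'\cap\fg_1=\fq\cap\fg_1$, so $\lambda\in\Omega(x)$ by (\ref{dense}). As $\rho$ is trivial, $E_\lambda\neq0$. Hence $\lambda\in F$ and $X_\lambda(x)$ is finite.

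But $X_\lambda(x)$ contains the orbit of $\fb'$ under the connected group with Lie algebra $\fm\cap\fg_0$, and this orbit is the flag variety of that group. So $\fm\cap\fg_0=\ft$. Since $s$ is integral, $\mathrm{ad}(h)$ has only even eigenvalues on $\fm$. The centraliser of $x$ in $\fm$ therefore has dimension $\dim(\fm\cap\fg_0)=n$. Thus $x$ is regular in $\fm$, and $h$ is the sum of the positive coroots of $\fm$ for $\fb'$. This says that $\lambda$ is a row tableau.
\end{proof}

\begin{theorem}\label{thm-pictures}
Let $F$ and $F'$ be skew shapes, at least one of which contains a row tableau. Then
\[\dim\Hom_W(V_F,V_{F'})=\bigl|W_F\cap W_{F'}^{-1}\bigr|\ .\]
\end{theorem}

\begin{proof}
Both sides are symmetric in $F$ and $F'$, so we may assume that $F'$ contains a row tableau. In this proof, $s$, the grading of $\fg$ and $x$ refer to $F'$. By Proposition \ref{prop-row}, $A(x)=1$. Hence $E_\lambda\neq0$ for all $\lambda\in\Omega(x)$, and $F'=\Omega(x)$ by Theorem \ref{thm-top}.

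Put $\Sigma:=G_0\cdot x+\fg_{\geq2}$. This is a $B$-stable locally closed subset of $\fn$. Let $\mathcal F$ be the set of orbital varieties whose generic element lies in $\Sigma$.

\textbf{1.} We claim that $V_{F'}\cong\bigoplus_{\cV\in\mathcal F}[\cV]$. The preimage of $\Sigma\cap\cO$ in $\widetilde\cO$ is $G_0\times_{Z_{G_0}(x)}\widetilde S_{x,\cO}$. Since $Z_{G_0}(x)$ is connected, its components of dimension $\frac12\dim\cO$ are indexed by $\Lambda(x,\cO)$. By (S1), their closures are exactly those components of the preimage of $\cO\cap\fn$ which lie over an element of $\mathcal F$. So $\Lambda(x,\cO)$ is isomorphic, as an $A_\cO$-set, to the union of the $\omega_\cV$, where $\cV$ runs over the orbital varieties of $\cO$ in $\mathcal F$. The claim follows from Theorem \ref{thm-LR}(i) and (\ref{cell}).

\textbf{2.} We claim that $\cV(w^{-1})\in\mathcal F$ if and only if $w\in W_{F'}$. As $\Sigma$ is $B$-stable, the first condition says that a generic element of $\fn\cap\Ad(w^{-1})\fn$ lies in $\Sigma$. This requires $\fn\cap\Ad(w^{-1})\fn\subset\fg_{\geq1}$. Equivalently, $w$ makes negative every positive root vanishing on $s$, that is, $w=w_\lambda$ with $\lambda=w(s)$. In that case $\fn\cap\Ad(w^{-1})\fn=\fn_\lambda\cap\fg_{\geq1}$. A generic element of this space lies in $\Sigma$ if and only if $\lambda\in\Omega(x)=F'$.

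\textbf{3.} By step \textbf{1} and Theorem \ref{thm-LR}(ii) for the shape $F$,
\[\dim\Hom_W(V_{F'},V_F)=\sum_{\cV\in\mathcal F}\bigl|\{w\in W_F\ |\ \cV(w)=\cV\}\bigr|=\bigl|\{w\in W_F\ |\ \cV(w)\in\mathcal F\}\bigr|\ .\]
By step \textbf{2}, this is the number of $w\in W_F$ with $w^{-1}\in W_{F'}$.
\end{proof}

\subsection{Irreducible skew representations}

\begin{corollary}\label{cor-irr}
Let $F$ be a skew shape.
\begin{enumerate}
\item[(i)] If $V_F$ is irreducible, then $\cO(\lambda)$ does not depend on $\lambda\in F$, and $V_F$ is a Springer representation attached to this orbit.
\item[(ii)] Assume that $F$ contains a row tableau of type $J$. Then $V_F$ is irreducible if and only if $|W_F\cap W_F^{-1}|=1$. In that case $V_F\cong\sigma(\cO_J,1)$, where $\cO_J$ is the orbit of a regular nilpotent element of the Levi subalgebra of type $J$, and $\cO_J$ carries no other Springer representation.
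\end{enumerate}
\end{corollary}

\begin{proof}
Statement (i) follows from Theorem \ref{thm-LR}(iii), and the criterion in (ii) from Theorem \ref{thm-pictures}. In the situation of (ii), we have $A(x)=1$ and $x\in\cO_J$. By Lemma \ref{lem-lowest}, $V_F$ contains all of $\Htop(\cB_x)$. If $V_F$ is irreducible, this space is therefore reduced to $\sigma(\cO_J,1)$.
\end{proof}

Statement (i) applies in particular to the level 1 representations of \cite{PdA}. It finds their nilpotent orbit from a single tableau.

\section{Examples}\label{sec-ex}

\paragraph{\textbf{(a) Type A.}}
The word $w_\lambda$ is obtained by reading the tableau diagonal by diagonal, in order of increasing content, and from the largest entry to the smallest on each diagonal. Orbital varieties are labelled by standard tableaux, and $\cV(w)$ corresponds to the insertion tableau of $w$ \cite{St2}. So $\cV(\lambda)$ is the usual rectification. Every $[\cV]$ is irreducible. Thus Theorem \ref{thm-LR}(ii) is the jeu de taquin form of the Littlewood--Richardson rule, and Theorem \ref{thm-pictures} is Zelevinsky's theorem.

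For the $2\times2$ square, $W_F=\{3412,\,2413\}$. Only the first word has its inverse in $W_F$, as predicted by irreducibility.

\medskip
\paragraph{\textbf{(b) Two shapes of type $D_4$.}}
Let $\alpha_2$ be the central simple root, and write $\lambda$ as $(\alpha_1(\lambda),\dots,\alpha_4(\lambda))$. The orbit with seven elements displayed in \cite{PdA} is the shape $F$ made of
\begin{gather*}
(1,2,1,-1),\quad(3,-2,3,1),\quad(-3,1,3,1),\quad(3,1,-3,1),\\
(-3,4,-3,1),\quad(1,-4,1,5),\quad(1,1,1,-5)\ .
\end{gather*}
The tableaux of the first line rectify to the four orbital varieties of the subregular orbit. For those of the second line, $\cO(\lambda)=\cO_{\{1,2,3\}}$. Hence $V_F$ is the sum of the reflection representation and of $\sigma(\cO_{\{1,2,3\}},1)$, which has dimension $3$.

The level 1 example of \cite{PdA} is
\[F'=\{(1,1,1,-3),\ (1,-2,1,3),\ (-1,2,-1,1)\}\ .\]
Its first element is a row tableau of type $\{1,2,3\}$, so $V_{F'}\cong\sigma(\cO_{\{1,2,3\}},1)$. Now $W_F$ is the set of elements whose only right descent is $r_4$. The pictures therefore correspond to the $\lambda\in F'$ such that $\alpha_i(\lambda)<0$ for $i=4$ only. There is exactly one, in agreement with the decomposition of $V_F$.

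\medskip
\paragraph{\textbf{(c) A shape which is not a sum of left cells.}}
In type $D_4$, let $F=\{(1,-2,1,1),\ (-1,2,-1,-1)\}$. With $u=r_1r_3r_4$, we have $W_F=\{ur_2u,\ r_2ur_2u\}$. The first tableau is a row tableau of type $\{1,3,4\}$, and $W_F\cap W_F^{-1}=\{ur_2u\}$. So $V_F$ is the irreducible representation $\sigma(\cO_{\{1,3,4\}},1)$, of dimension $2$. It is not special, whereas every left cell representation has a special constituent.

\medskip
\paragraph{\textbf{(d) A shape without a row tableau.}}
In type $G_2$, let $\alpha_1$ be short and $\alpha_2$ long, and let $F=\{\lambda\}$ with $\lambda=(1,-1)$. Then $s=(0,1)$ and $\fg_1$ is the space of binary cubic forms. The element $x$ is a generic cubic and $X_\lambda(x)$ is the set of its three roots. The group $A(x)$ is $S_3$, and $\rho$ is its irreducible representation of dimension $2$.

Here $w_\lambda=r_2r_1$ is not an involution, so $W_F\cap W_F^{-1}=\emptyset$, although $V_F$ has dimension $1$. Thus the hypothesis of Theorem \ref{thm-pictures} cannot be removed. Theorem \ref{thm-LR} still applies. The orbit $\cO(\lambda)$ is subregular, and $V_F$ is the Springer representation attached to it and to $\rho$.

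\end{document}
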